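\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\sto}{\rightsquigarrow}

\begin{document}

\title{A short proof of homogenization for monotone operators in perforated
domains with centered nonlinear boundary conditions of Fourier type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the homogenization theorem of Piatnitski and Rybalko
for monotone elliptic and parabolic equations in a periodically perforated
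domain. The holes carry a nonlinear Fourier condition whose mean over each hole
vanishes for every value of the unknown. After periodic unfolding, the surface
integral is exactly a sum of two products, each with one strongly and one weakly
convergent factor. This identity yields both the a priori estimate and the
effective model. The boundary nonlinearity only needs a bounded continuous
derivative, and the strong convergence of the unfolded gradients is obtained on
the way.
\end{abstract}

\section{Introduction}

We study the limit as $\ve\to0$ of the boundary value problem
\begin{equation}
\begin{cases}
-{\rm div}\,a(Du_\ve,x/\ve)+\lambda u_\ve=f&\text{in }\Omega_\ve,\\
a(Du_\ve,x/\ve)\cdot\nu=0&\text{on }\partial\Omega,\\
a(Du_\ve,x/\ve)\cdot\nu=g(u_\ve,x/\ve)&\text{on }S_\ve,
\end{cases}
\label{ell}
\end{equation}
and of its parabolic counterpart
\begin{equation}
\begin{cases}
\partial_tu_\ve-{\rm div}\,a(Du_\ve,x/\ve)=f&\text{in }\Omega_\ve\times(0,T),\\
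a(Du_\ve,x/\ve)\cdot\nu=0&\text{on }\partial\Omega\times(0,T),\\
a(Du_\ve,x/\ve)\cdot\nu=g(u_\ve,x/\ve)&\text{on }S_\ve\times(0,T),\\
u_\ve=\tilde u&\text{for }t=0.
\end{cases}
\label{par}
\end{equation}
Here $\Omega_\ve$ is obtained from a bounded domain $\Omega\subset\R^N$, $N\ge2$,
by removing an $\ve$-periodic array of holes of size $\ve$, and $S_\ve$ is the
boundary of the holes. The field $a(\xi,y)$ is monotone in $\xi$. The area of
$S_\ve$ is of order $1/\ve$, and no small factor stands in front of $g$. Instead,
$g(u,\cdot)$ has mean zero over the boundary of a hole for each $u\in\R$.

Centered Neumann data on the holes were treated in \cite{CD}, and linear Fourier
conditions with a small mean in \cite{BCP}. Nonlinear problems of variational
form were handled by $\Gamma$-convergence in \cite{CP}. An analogous centered
term in the bulk appears in \cite{AP}. The recent papers \cite{DKT1,DKT2} on
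degenerate parabolic equations concern, respectively, a centered flux that does
not depend on the unknown and a nonlinear flux of order $\ve$.

Problems \eqref{ell} and \eqref{par} were homogenized by Piatnitski and Rybalko
\cite{PR}. They proved that the limits of solutions satisfy
\begin{equation}
\begin{cases}
{\rm div}\,a^*(DU_0,U_0)+b^*(DU_0,U_0)+|Y^*|(f-\lambda U_0)=0&\text{in }\Omega,\\
a^*(DU_0,U_0)\cdot\nu=g^*(U_0)\cdot\nu&\text{on }\partial\Omega,
\end{cases}
\label{homell}
\end{equation}
in the stationary case, and
\begin{equation}
\begin{cases}
|Y^*|\partial_tU_0-{\rm div}\,a^*(DU_0,U_0)-b^*(DU_0,U_0)=|Y^*|f
&\text{in }\Omega\times(0,T),\\
a^*(DU_0,U_0)\cdot\nu=g^*(U_0)\cdot\nu&\text{on }\partial\Omega\times(0,T),\\
U_0=\tilde u&\text{for }t=0,
\end{cases}
\label{hompar}
\end{equation}
in the parabolic one. The coefficients are defined in Section \ref{s2}. We know
of no other proof of these results.

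Most of the work in \cite{PR} goes into the integral over $S_\ve$. There $g$ is
linearized about the cell averages of $u_\ve$, and the remainder is controlled by
an interpolation inequality and a decay condition on the modulus of continuity
of $g'_u$. The averages are then replaced by a smooth function. This makes it
possible to apply a theorem on two-scale convergence of traces, whose proof uses
a partition of unity, auxiliary Neumann problems and a harmonic correction.
Coercivity is established separately, by contradiction.

The present proof needs none of these steps. Rescale one cell to unit size, let
$S$ be the boundary of its hole, and write $u=\bar u+\ve z$ and
$v=\bar v+\ve\zeta$, where the bars denote cell averages. Since $g(\bar u,\cdot)$
has mean zero,
\begin{equation}
\frac1\ve\int_Sg(u,y)v\dd\sigma_y
=\int_S\Bigl(g(u,y)\,\zeta
+\bar v\,z\int_0^1g'_u(\bar u+s\ve z,y)\dd s\Bigr)\dd\sigma_y .
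\label{idea}
\end{equation}
There is no remainder and no negative power of $\ve$ on the right. When the
position of the cell is regarded as a second variable, $z$ and $\zeta$ converge
weakly on a fixed space, and their coefficients converge strongly by dominated
convergence. This identifies the limit. The Cauchy--Schwarz inequality applied to
\eqref{idea} gives coercivity.

Regarding the position of the cell as a variable is the periodic unfolding method
of Cioranescu, Damlamian and Griso \cite{CDG}, extended to perforated domains and
surface integrals in \cite{CDZ,CDDGZ}. The weak limit of $z$, and its use for
centered data independent of $u$, belong to that theory; we reprove what we need.
The idea of subtracting cell averages is taken from \cite{PR}. Our contribution is
to keep the exact form \eqref{idea} and pass to the limit in it directly. The
monotonicity argument that follows is classical (see \cite{L,A}). In the
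parabolic case we use the lower semicontinuity at the final time as in \cite{PR},
but a standard duality argument of Aubin--Lions type replaces the convergence of
Neumann spectra. The uniqueness results of \cite[Section 7]{PR} for the limit
problems are a separate matter and are not revisited.

Section \ref{s2} states the results. Section \ref{s3} proves the stationary
theorem from the coercivity estimate and one proposition on the surface term.
These two statements are proved in Sections \ref{s4} and \ref{s5}. Section
\ref{s6} treats the parabolic problem.

\section{Statement of the main results}
\label{s2}

Let $Y=[-1/2,1/2)^N$, and let $G$ be an open set with Lipschitz boundary
$S=\partial G$ whose closure lies in the interior of $Y$. The set
$Y^*=Y\setminus\overline G$ is assumed connected. This is implicit in \cite{PR},
where the Poincar\'e inequality in $Y^*$ is used. For a bounded Lipschitz domain
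$\Omega$ put $Y_\ve^{(m)}=\ve(Y+m)$,
$I_\ve=\{m\in\mathbb Z^N:\ Y_\ve^{(m)}\subset\Omega\}$, and
\[
\Omega_\ve=\Omega\setminus\bigcup_{m\in I_\ve}\ve(\overline G+m),\quad
S_\ve=\bigcup_{m\in I_\ve}\ve(S+m),\quad
\Lambda_\ve=\Omega\setminus\bigcup_{m\in I_\ve}Y_\ve^{(m)} .
\]
The unperforated layer $\Lambda_\ve$ lies within distance $\ve\sqrt N$ of
$\partial\Omega$, so $|\Lambda_\ve|\to0$. The characteristic function $\chi_\ve$
of $\Omega_\ve$ tends to $|Y^*|$ weakly-$*$ in $L^\infty(\Omega)$.

The functions $a:\R^N\times Y\to\R^N$ and $g:\R\times S\to\R$ are measurable in
$y$ and extended periodically. We assume that, for almost every $y$,
\begin{itemize}
\item[(i)] $a(\cdot,y)$ is continuous and $g(\cdot,y)$ is continuously
differentiable;
\item[(ii)] $(a(\xi,y)-a(\eta,y))\cdot(\xi-\eta)\ge\kappa|\xi-\eta|^2$ for all
$\xi,\eta$, with a constant $\kappa>0$;
\item[(iii)] $|a(\xi,y)|\le C(1+|\xi|)$ and $|g(0,y)|+|g'_u(u,y)|\le C$ for all
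$\xi,u$;
\end{itemize}
and that
\begin{itemize}
\item[(iv)] $\int_Sg(u,y)\dd\sigma_y=0$ for all $u\in\R$.
\end{itemize}
Throughout, $C$ denotes constants independent of $\ve$. The hypotheses of
\cite{PR} imply (i)--(iv). They also include the bound
$|g'_u(u,y)-g'_u(v,y)|\le C|u-v|/(1+|u|+|v|)$, which we do not need. From
(ii), (iii), and by differentiating (iv), we get
\begin{equation}
a(\xi,y)\cdot\xi\ge\frac\kappa2|\xi|^2-C,\qquad
\int_Sg'_u(u,y)\dd\sigma_y=0 .
\label{conseq}
\end{equation}

Let $X_\ve=W^{1,2}(\Omega_\ve)$, and let $\langle\cdot,\cdot\rangle_\ve$ be the
pairing of $X_\ve^*$ and $X_\ve$ that extends the inner product of
$L^2(\Omega_\ve)$. With
\[
\langle\cA_\ve(u),v\rangle_\ve=\int_{\Omega_\ve}a(Du,x/\ve)\cdot Dv\dd x,\qquad
\langle\cG_\ve(u),v\rangle_\ve=\int_{S_\ve}g(u,x/\ve)v\dd\sigma,
\]
problem \eqref{ell} means $\cA_\ve(u_\ve)+\lambda u_\ve-\cG_\ve(u_\ve)=f$ in
$X_\ve^*$.

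\begin{thm}
\label{thcoer}
Under {\rm(i)--(iv)} there are $\ve_0,\lambda_0,\kappa_1,\kappa_2>0$ such that,
for all $\ve\le\ve_0$, $\lambda\ge\lambda_0$ and $u\in X_\ve$,
\[
\langle\cA_\ve(u)+\lambda u-\cG_\ve(u),u\rangle_\ve
\ge\kappa_1\|u\|_{X_\ve}^2-\kappa_2,\qquad
\|\cG_\ve(u)\|_{X_\ve^*}\le C(1+\|u\|_{X_\ve}).
\]
\end{thm}

The operator $\cA_\ve+\lambda$ is bounded, continuous and monotone. By compactness
of the trace, $\cG_\ve$ maps weakly convergent sequences to strongly convergent
ones. Their difference is therefore pseudo-monotone. A bounded coercive
pseudo-monotone operator on a separable reflexive space is onto (Brezis' theorem,
\cite[Chapter II]{S}), so \eqref{ell} has a solution for $\ve\le\ve_0$ and
$\lambda\ge\lambda_0$.

As in \cite{PR}, solutions are extended to $\Omega$, without change of notation,
by linear extension operators $P_\ve:X_\ve\to W^{1,2}(\Omega)$ whose norms are
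bounded uniformly in $\ve$ (see \cite{CS,ACDP}). Recall that a bounded sequence
$\phi_\ve$ in $L^2(\Omega)$ two-scale converges to $\phi(x,y)$ if
$\int_\Omega\phi_\ve\psi(x,x/\ve)\dd x\to\int_{\Omega\times Y}\phi\psi$ for all
smooth $\psi$ periodic in $y$. Integrals over product sets are taken with respect
to the product measure, with $\dd\sigma_y$ on $S$. Set
\[
\cH=W^{1,2}(\Omega)\times L^2(\Omega;W^{1,2}_{per}(Y)).
\]

The main theorem is the following \cite[Theorem 2]{PR}.

\begin{thm}
\label{thell}
Assume {\rm(i)--(iv)}. Let $f\in L^2(\Omega)$ and $\lambda\ge\lambda_0$, and let
$u_\ve$ be any solutions of \eqref{ell}. Along a subsequence, $u_\ve$ and $Du_\ve$
two-scale converge to $U_0$ and $DU_0+D_yU_1$, where $(U_0,U_1)\in\cH$ and
\begin{multline}
\int_{\Omega\times Y^*}a(DU_0+D_yU_1,y)\cdot(D\Phi_0+D_y\Phi_1)
-|Y^*|\int_\Omega(f-\lambda U_0)\Phi_0\dd x\\
=\int_{\Omega\times S}\Bigl(g(U_0,y)\Phi_1+g'_u(U_0,y)\Phi_0U_1
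+D_x\bigl(g(U_0,y)\Phi_0\bigr)\cdot y\Bigr)
\label{twoscale}
\end{multline}
for all $(\Phi_0,\Phi_1)\in\cH$. Moreover, $u_\ve\wto U_0$ in $W^{1,2}(\Omega)$,
and $U_0$ is a weak solution of \eqref{homell} with
\begin{gather*}
a^*(\xi,u)=\int_{Y^*}a(\xi+D_yw,y)\dd y,\qquad
b^*(\xi,u)=\int_Sg'_u(u,y)w\dd\sigma_y,\\
g^*(u)=\int_Sg(u,y)\,y\dd\sigma_y .
\end{gather*}
Here $w=w(y;\xi,u)$ is the solution, unique up to a constant, of the cell problem
\begin{equation}
\begin{cases}
{\rm div}_y\,a(\xi+D_yw,y)=0&\text{in }Y^*,\\
a(\xi+D_yw,y)\cdot\nu=g(u,y)&\text{on }S,\\
w\text{ is $Y$-periodic}.
\end{cases}
\label{cell}
\end{equation}
\end{thm}

\begin{rem}
The condition $\lambda\ge\lambda_0$ serves only to provide solutions bounded in
$X_\ve$. The proof applies to every bounded sequence of solutions, for any real
$\lambda$. It also gives the strong convergence of the unfolded gradients (Lemma
\ref{lemmon}).
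\end{rem}

The same proof gives the parabolic result \cite[Theorem 6]{PR}.

\begin{thm}
\label{thpar}
Assume {\rm(i)--(iv)}. Let $f\in L^2(\Omega\times(0,T))$ and
$\tilde u\in L^2(\Omega)$. Then \eqref{par} has a unique solution
$u_\ve\in L^2(0,T;X_\ve)\cap W^{1,2}(0,T;X_\ve^*)$. Along a subsequence, $u_\ve$
converges weakly in $L^2(0,T;W^{1,2}(\Omega))$ to a weak solution $U_0$ of
\eqref{hompar}, with $a^*$, $b^*$, $g^*$ as in Theorem \ref{thell}.
\end{thm}

\section{Proof of the convergence theorem for the stationary problem}
\label{s3}

\noindent{\bf 1} ({\it Unfolding}). For $y\in Y$ set
\[
\cT_\ve\phi(x,y)=\phi(\ve m+\ve y)\ \text{ if }x\in Y_\ve^{(m)},\ m\in I_\ve,
\qquad \cT_\ve\phi(x,y)=0\ \text{ if }x\in\Lambda_\ve .
\]
A change of variables in each cell gives
\begin{equation}
\int_{\Omega\times Y^*}\cT_\ve\phi=\int_{\Omega_\ve\setminus\Lambda_\ve}\phi\dd x,
\qquad
\int_{\Omega\times S}\cT_\ve\phi=\ve\int_{S_\ve}\phi\dd\sigma .
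\label{change}
\end{equation}
The first formula also holds with $Y,\Omega$ in place of $Y^*,\Omega_\ve$. Thus
$\cT_\ve:L^2(\Omega)\to L^2(\Omega\times Y)$ has norm at most one. If $\psi(x,y)$
is smooth and periodic in $y$, then $\cT_\ve[\psi(\cdot,\cdot/\ve)]\to\psi$ in
$L^2(\Omega\times Y)$, by uniform continuity and $|\Lambda_\ve|\to0$. By density,
\begin{equation}
\phi_\ve\to\phi\text{ in }L^2(\Omega)\quad\Longrightarrow\quad
\cT_\ve\phi_\ve\to\phi\text{ in }L^2(\Omega\times Y).
\label{strong}
\end{equation}
It also follows that
$\int_\Omega\phi_\ve\psi(x,x/\ve)\dd x-\int_{\Omega\times Y}\psi\,\cT_\ve\phi_\ve\to0$
when $\phi_\ve$ is bounded in $L^2(\Omega)$. For such sequences, two-scale
convergence is therefore the same as weak convergence of $\cT_\ve\phi_\ve$.

For $V=(V_0,V_1)\in\cH$ put
\[
\widehat V(x,y)=DV_0(x)\cdot y+V_1(x,y),\qquad\text{so that}\quad
D_y\widehat V=DV_0+D_yV_1 .
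\]
We write $v_\ve\sto V$ if $v_\ve$ is bounded in $W^{1,2}(\Omega)$ and
\[
v_\ve\to V_0\text{ in }L^2(\Omega),\qquad
\cT_\ve Dv_\ve\wto D_y\widehat V\text{ in }L^2(\Omega\times Y).
\]
Together with Rellich's theorem, the basic two-scale compactness theorem
(\cite{N}, \cite[Proposition 1.14]{A}) says that every bounded sequence in
$W^{1,2}(\Omega)$ has a subsequence with $v_\ve\sto V$ for some $V\in\cH$.

Smooth pairs $\Phi=(\Phi_0,\Phi_1)$ are dense in $\cH$. For such a pair let
$\Phi_\ve(x)=\Phi_0(x)+\ve\Phi_1(x,x/\ve)$. Then $\Phi_\ve\sto\Phi$, the gradients
$D\Phi_\ve$ are uniformly bounded, and $\cT_\ve D\Phi_\ve\to D_y\widehat\Phi$
strongly in $L^2(\Omega\times Y)$.

\medskip
\noindent{\bf 2} ({\it The two operators}). The surface term passes to the limit
along arbitrary sequences, whether or not they solve an equation. The proof is in
Section \ref{s5}.

\begin{prop}
\label{propsurf}
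If $u_\ve\sto U$ and $v_\ve\sto V$, then
\[
\langle\cG_\ve(u_\ve),v_\ve\rangle_\ve\to
M(U,V):=\int_{\Omega\times S}
\bigl(g(U_0,y)\widehat V+g'_u(U_0,y)V_0\widehat U\bigr).
\]
\end{prop}

By (iii) and the trace inequality, $M(U,\cdot)$ is a bounded linear functional on
$\cH$. The volume term is handled by the usual energy argument.

\begin{lem}
\label{lemmon}
Let $u_\ve\sto U$, and let $\ell$ be a bounded linear functional on $\cH$ such that
\begin{equation}
\langle\cA_\ve(u_\ve),\Phi_\ve\rangle_\ve\to\ell(\Phi)\ \text{ for smooth }\Phi,
\qquad
\limsup_{\ve\to0}\langle\cA_\ve(u_\ve),u_\ve\rangle_\ve\le\ell(U).
\label{hyp}
\end{equation}
Then $\cT_\ve Du_\ve\to D_y\widehat U$ strongly in $L^2(\Omega\times Y^*)$, and
\begin{equation}
\int_{\Omega\times Y^*}a(D_y\widehat U,y)\cdot D_y\widehat\Phi=\ell(\Phi)
\quad\text{for all }\Phi\in\cH .
\label{concl}
\end{equation}
\end{lem}

\begin{proof}
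Let $E_\ve=\cT_\ve Du_\ve$ and $E=D_y\widehat U$. It suffices to argue along a
subsequence for which $a(E_\ve,y)\wto\Sigma$ in $L^2(\Omega\times Y^*)$. By
\eqref{change},
\[
\langle\cA_\ve(u_\ve),v\rangle_\ve
=\int_{\Omega\times Y^*}a(E_\ve,y)\cdot\cT_\ve Dv
+\int_{\Lambda_\ve}a(Du_\ve,x/\ve)\cdot Dv\dd x .
\]
For $v=\Phi_\ve$ the last integral is $O(|\Lambda_\ve|^{1/2})$. Hence
$\int_{\Omega\times Y^*}\Sigma\cdot D_y\widehat\Phi=\ell(\Phi)$ for smooth $\Phi$,
and by density for all $\Phi\in\cH$. For $v=u_\ve$ the last integral is at least
$-C|\Lambda_\ve|$, by \eqref{conseq}. Hence
\[
\limsup_{\ve\to0}\int_{\Omega\times Y^*}a(E_\ve,y)\cdot E_\ve
\le\ell(U)=\int_{\Omega\times Y^*}\Sigma\cdot E .
\]
Since $E_\ve\wto E$, this inequality and (ii) give
\[
\kappa\limsup_{\ve\to0}\int_{\Omega\times Y^*}|E_\ve-E|^2
\le\limsup_{\ve\to0}\int_{\Omega\times Y^*}
(a(E_\ve,y)-a(E,y))\cdot(E_\ve-E)\le0 .
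\]
So $E_\ve\to E$ strongly, and $\Sigma=a(E,y)$ by (i) and (iii).
\end{proof}

\noindent{\bf 3} ({\it Proof of Theorem \ref{thell}}). By Theorem \ref{thcoer},
$u_\ve$ is bounded in $W^{1,2}(\Omega)$, so $u_\ve\sto U$ along a subsequence.
This includes all the convergences asserted in the theorem. Whenever
$v_\ve\sto V$, the equation and Proposition \ref{propsurf} give
\begin{align*}
\langle\cA_\ve(u_\ve),v_\ve\rangle_\ve
&=\langle\cG_\ve(u_\ve),v_\ve\rangle_\ve
+\int_\Omega\chi_\ve(f-\lambda u_\ve)v_\ve\dd x\\
&\to M(U,V)+|Y^*|\int_\Omega(f-\lambda U_0)V_0\dd x=:\ell(V).
\end{align*}
The choices $v_\ve=\Phi_\ve$ and $v_\ve=u_\ve$ verify \eqref{hyp}, so
\eqref{concl} holds. This is \eqref{twoscale}, because
$D_x(g(U_0,y)\Phi_0)=g(U_0,y)D\Phi_0+g'_u(U_0,y)\Phi_0DU_0$.

It remains to separate the scales. The weak form of \eqref{cell} is
\[
\int_{Y^*}a(\xi+D_yw,y)\cdot D_y\psi\dd y=\int_Sg(u,y)\psi\dd\sigma_y
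\quad\text{for all }\psi\in W^{1,2}_{per}(Y).
\]
By (iv) the right-hand side vanishes on constants. The left-hand side defines a
continuous strongly monotone operator on $W^{1,2}_{per}(Y^*)/\R$, and such an
operator is a bijection onto the dual space (the Browder--Minty theorem,
\cite[Chapter II]{S}). So $w$ exists and is unique up to a constant. By
\eqref{conseq}, $b^*$ does not depend on that constant.

Take $\Phi_0=0$ and $\Phi_1=\varphi(x)\psi(y)$ in \eqref{twoscale}, with $\psi$ in
a countable dense set. We find that $U_1(x,\cdot)$ solves \eqref{cell} with
$\xi=DU_0(x)$ and $u=U_0(x)$, for almost every $x$. Taking $\Phi_1=0$ then gives
\begin{multline*}
\int_\Omega\bigl(a^*(DU_0,U_0)\cdot D\Phi_0-b^*(DU_0,U_0)\Phi_0
-|Y^*|(f-\lambda U_0)\Phi_0\bigr)\dd x\\
=\int_\Omega{\rm div}\bigl(g^*(U_0)\Phi_0\bigr)\dd x
=\int_{\partial\Omega}\Phi_0\,g^*(U_0)\cdot\nu\dd\sigma ,
\end{multline*}
where $g^*(U_0)\Phi_0\in W^{1,1}(\Omega)$ because $g^*$ is Lipschitz. This is the
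weak form of \eqref{homell}.\hfill$\square$

\section{An identity for the surface term and proof of Theorem \ref{thcoer}}
\label{s4}

\noindent{\bf 1} ({\it The identity}). For $v\in X_\ve$ define $\bar v$ and
$Z_\ve v$ by
\[
\bar v(x)=\frac1{|Y^*|}\int_{Y^*}\cT_\ve v(x,y)\dd y,\qquad
\cT_\ve v=\bar v+\ve Z_\ve v .
\]
Then $Z_\ve v$ has mean zero over $Y^*$, and $D_yZ_\ve v=\cT_\ve Dv$. Every
$z\in W^{1,2}(Y^*)$ with mean zero satisfies the Poincar\'e and trace inequalities
\begin{equation}
\|z\|_{W^{1,2}(Y^*)}+\|z\|_{L^2(S)}\le C\|D_yz\|_{L^2(Y^*)} .
\label{poinc}
\end{equation}
In this section $\|\cdot\|$ is the norm of $L^2(\Omega_\ve)$. From \eqref{change}
and \eqref{poinc},
\begin{equation}
\|\bar v\|_{L^2(\Omega)}\le C\|v\|,\qquad
\|Z_\ve v\|_{L^2(\Omega\times S)}\le C\|Dv\| .
\label{bounds}
\end{equation}

\begin{lem}
\label{lemid}
For $u,v\in X_\ve$,
\begin{equation}
\langle\cG_\ve(u),v\rangle_\ve=\int_{\Omega\times S}
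\bigl(g(\cT_\ve u,y)\,Z_\ve v+\gamma_\ve[u]\,\bar v\,Z_\ve u\bigr),
\label{identity}
\end{equation}
where $\gamma_\ve[u]=\int_0^1g'_u(\bar u+s\ve Z_\ve u,y)\dd s$ satisfies
$|\gamma_\ve[u]|\le C$.
\end{lem}

\begin{proof}
By \eqref{change}, the left-hand side equals
$\ve^{-1}\int_{\Omega\times S}g(\cT_\ve u,y)(\bar v+\ve Z_\ve v)$. In the term
containing $\bar v$, substitute
$g(\cT_\ve u,y)=g(\bar u,y)+\ve\gamma_\ve[u]Z_\ve u$. The integral of
$g(\bar u,y)\bar v$ vanishes by (iv), since $\bar u$ and $\bar v$ do not depend
on $y$.
\end{proof}

\noindent{\bf 2} ({\it Proof of Theorem \ref{thcoer}}). By (iii),
$|g(\cT_\ve u,y)|\le C(1+|\bar u|+\ve|Z_\ve u|)$. So \eqref{identity} and
\eqref{bounds} give
\[
|\langle\cG_\ve(u),v\rangle_\ve|
\le C(1+\|u\|+\ve\|Du\|)\|Dv\|+C\|v\|\,\|Du\| .
\]
This proves the bound on $\cG_\ve(u)$. Now take $v=u$ and use \eqref{conseq}. For
small $\ve$, Young's inequality yields a constant $C_0$ such that
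\begin{align*}
\langle\cA_\ve(u)-\cG_\ve(u),u\rangle_\ve
&\ge\Bigl(\frac\kappa2-C\ve\Bigr)\|Du\|^2-C(1+\|u\|)\|Du\|-C\\
&\ge\frac\kappa4\|Du\|^2-C_0(1+\|u\|^2).
\end{align*}
The theorem follows with $\kappa_1=\kappa/4$, $\kappa_2=C_0$ and
$\lambda_0=C_0+\kappa/4$.\hfill$\square$

\section{Passage to the limit in the surface term and proof of Proposition
\ref{propsurf}}
\label{s5}

We pass to the limit in each factor of \eqref{identity}, with $u=u_\ve$ and
$v=v_\ve$.

\medskip
\noindent{\bf Step 1} (weakly convergent factors). Let $c_V(x)$ be the mean of
$\widehat V(x,\cdot)$ over $Y^*$. By \eqref{poinc},
$\|D_yz\|_{L^2(\Omega\times Y^*)}$ is an equivalent Hilbert norm on the functions
$z\in L^2(\Omega;W^{1,2}(Y^*))$ with mean zero in $y$. Since
$D_yZ_\ve v_\ve=\cT_\ve Dv_\ve\wto D_y\widehat V$, the functions $Z_\ve v_\ve$
converge weakly in this space to $\widehat V-c_V$. The trace on $\Omega\times S$
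is bounded and linear, and the same reasoning applies to $u_\ve$. Thus
\[
Z_\ve v_\ve\wto\widehat V-c_V,\qquad Z_\ve u_\ve\wto\widehat U-c_U
\qquad\text{in }L^2(\Omega\times S).
\]

\noindent{\bf Step 2} (strongly convergent factors). By \eqref{strong},
$\bar u_\ve\to U_0$ and $\bar v_\ve\to V_0$ in $L^2(\Omega)$. By \eqref{bounds},
$\ve Z_\ve u_\ve\to0$ in $L^2(\Omega\times S)$. As $g$ is Lipschitz in $u$,
\[
g(\cT_\ve u_\ve,y)\to g(U_0,y)\quad\text{in }L^2(\Omega\times S).
\]
Every subsequence has a further subsequence along which $\bar u_\ve\to U_0$ and
$\ve Z_\ve u_\ve\to0$ almost everywhere. Along it,
$\gamma_\ve[u_\ve]\to g'_u(U_0,y)$ almost everywhere and boundedly, by (i) and
(iii). Dominated convergence gives
\[
\bigl|\gamma_\ve[u_\ve]\bar v_\ve-g'_u(U_0,y)V_0\bigr|
\le C|\bar v_\ve-V_0|+\bigl|\gamma_\ve[u_\ve]-g'_u(U_0,y)\bigr|\,|V_0|\to0
\]
in $L^2(\Omega\times S)$. Hence $\gamma_\ve[u_\ve]\bar v_\ve\to g'_u(U_0,y)V_0$
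strongly along the whole sequence.

\medskip
By the two steps, \eqref{identity} tends to
\[
\int_{\Omega\times S}\bigl(g(U_0,y)(\widehat V-c_V)
+g'_u(U_0,y)V_0(\widehat U-c_U)\bigr).
\]
The terms with $c_V$ and $c_U$ vanish by (iv) and \eqref{conseq}. What remains is
$M(U,V)$.\hfill$\square$

\section{Homogenization of problem \eqref{par}}
\label{s6}

Let $Q=\Omega\times(0,T)$ and $X=W^{1,2}(\Omega)$. The pairing
$\langle\cdot,\cdot\rangle$ of $X^*$ and $X$ extends the inner product of
$L^2(\Omega)$. Problem \eqref{par} reads
\begin{equation}
\partial_tu_\ve+\cA_\ve(u_\ve)-\cG_\ve(u_\ve)=f,\qquad u_\ve(0)=\tilde u .
\label{abs}
\end{equation}

\noindent{\bf 1} ({\it Solvability and bounds}). Fix $\ve$. For every $\delta>0$,
compactness of the trace gives
$\|v\|^2_{L^2(S_\ve)}\le\delta\|Dv\|^2_{L^2(\Omega_\ve)}
+C_{\ve,\delta}\|v\|^2_{L^2(\Omega_\ve)}$. Since $g$ is Lipschitz, the operator
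$\mathcal B=\cA_\ve-\cG_\ve+\mu$ is strongly monotone on $X_\ve$ for some
$\mu=\mu(\ve)$. For $v=e^{-\mu t}u_\ve$ the equation becomes
$\partial_tv+e^{-\mu t}\mathcal B(e^{\mu t}v)=e^{-\mu t}f$. These operators are
continuous in $(t,v)$, and they are strongly monotone and of linear growth
uniformly in $t\in[0,T]$. For such operators the Cauchy problem with initial value
in $L^2(\Omega_\ve)$ has exactly one solution in
$L^2(0,T;X_\ve)\cap W^{1,2}(0,T;X_\ve^*)$; see \cite[Chapter 2]{L},
\cite[Chapter III]{S}. Functions $u$ of this class are continuous with values in
$L^2$ and satisfy $\frac{\rm d}{{\rm d}t}\|u\|_{L^2}^2=2\langle\partial_tu,u\rangle_\ve$.

Test \eqref{abs} with $u_\ve$, and apply Theorem \ref{thcoer} with
$\lambda=\lambda_0$ and Gronwall's lemma. For $\ve\le\ve_0$ this bounds the first
two terms in
\begin{equation}
\sup_{0\le t\le T}\|u_\ve(t)\|_{L^2(\Omega_\ve)}+\|u_\ve\|_{L^2(0,T;X_\ve)}
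+\|\partial_tu_\ve\|_{L^2(0,T;X_\ve^*)}\le C .
\label{parbounds}
\end{equation}
The bound on the third follows from \eqref{abs}, (iii) and the estimate of
$\cG_\ve$ in Theorem \ref{thcoer}.

\medskip
\noindent{\bf 2} ({\it Compactness}). Along a subsequence, $u_\ve\wto U_0$ in
$L^2(0,T;X)$ and $\cT_\ve Du_\ve\wto E$ in $L^2(Q\times Y)$, where $\cT_\ve$ acts
on $x$ only. For $\varphi\in L^2(0,T)$, the averages $\int_0^T\varphi u_\ve\dd t$
converge weakly in $X$, hence strongly in $L^2(\Omega)$. It follows that
$\chi_\ve u_\ve\wto|Y^*|U_0$ in $L^2(Q)$. The two-scale compactness theorem,
applied to the same averages, shows that $\int_0^T\varphi(E-DU_0)\dd t$ lies in
the closed subspace $D_yL^2(\Omega;W^{1,2}_{per}(Y))$ for every $\varphi$. Hence
$E=D_y\widehat U$ for some $U=(U_0,U_1)\in L^2(0,T;\cH)$.

Restriction maps $X$ to $X_\ve$ with norm at most one. So \eqref{parbounds} shows
that $\chi_\ve u_\ve$ is bounded in $W^{1,2}(0,T;X^*)$ as well as in
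$C([0,T];L^2(\Omega))$. The embedding $L^2(\Omega)\subset X^*$ is compact, and the
Arzel\`a--Ascoli theorem gives
\begin{equation}
\chi_\ve u_\ve\to|Y^*|U_0\quad\text{in }C([0,T];X^*).
\label{ascoli}
\end{equation}
In particular, $U_0\in W^{1,2}(0,T;X^*)$, $U_0(0)=\tilde u$, and
$\chi_\ve u_\ve(T)\wto|Y^*|U_0(T)$ in $L^2(\Omega)$.

Pairing \eqref{ascoli} with $u_\ve\wto U_0$ in $L^2(0,T;X)$, we get
$\int_Q\chi_\ve u_\ve^2\to|Y^*|\int_QU_0^2$. Expanding the square, we conclude that
$\int_Q\chi_\ve(u_\ve-U_0)^2\to0$. The Poincar\'e inequality
$\|z\|_{L^2(Y)}\le C(\|z\|_{L^2(Y^*)}+\|Dz\|_{L^2(Y)})$, rescaled to each cell,
gives
\[
\|v\|_{L^2(\Omega)}\le C\bigl(\|v\|_{L^2(\Omega_\ve)}
+\ve\|Dv\|_{L^2(\Omega)}\bigr),\qquad v\in X .
\]
With $v=u_\ve-U_0$ this shows that $u_\ve\to U_0$ in $L^2(Q)$.

\medskip
\noindent{\bf 3} ({\it Proof of Theorem \ref{thpar}}). We have shown that
$u_\ve\sto U$, where now $Q$, $L^2(0,T;X)$ and $L^2(0,T;\cH)$ replace $\Omega$, $X$
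and $\cH$ in the definition. Proposition \ref{propsurf} and Lemma \ref{lemmon} hold
in this setting, with all pairings integrated over $(0,T)$. Their proofs are
unchanged: \eqref{change}, \eqref{bounds} and \eqref{identity} hold for almost
every $t$, \eqref{strong} holds on $Q$, and the rest uses only convergence in
$L^2$ of the product spaces. As smooth pairs $\Phi$ we take those that vanish near
$t=0$ and $t=T$; they are dense in $L^2(0,T;\cH)$. Define
\[
\ell(V)=\int_0^T\bigl(M(U,V)+|Y^*|\langle f-\partial_tU_0,V_0\rangle\bigr)\dd t .
\]

To verify \eqref{hyp}, test \eqref{abs} with $\Phi_\ve$ and with $u_\ve$. The terms
with $\cG_\ve$ and $f$ converge as in Section \ref{s3}, so only the time
derivative needs attention. First,
\[
\int_0^T\langle\partial_tu_\ve,\Phi_\ve\rangle_\ve\dd t
=-\int_Q\chi_\ve u_\ve\,\partial_t\Phi_\ve
\to|Y^*|\int_0^T\langle\partial_tU_0,\Phi_0\rangle\dd t .
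\]
Second, the inequality $u_\ve(T)^2\ge2u_\ve(T)U_0(T)-U_0(T)^2$ and the weak
convergence of $\chi_\ve u_\ve(T)$ give
\begin{multline*}
\liminf_{\ve\to0}\int_0^T\langle\partial_tu_\ve,u_\ve\rangle_\ve\dd t
=\frac12\liminf_{\ve\to0}\int_\Omega\chi_\ve\bigl(u_\ve(T)^2-\tilde u^2\bigr)\dd x\\
\ge\frac{|Y^*|}2\int_\Omega\bigl(U_0(T)^2-\tilde u^2\bigr)\dd x
=|Y^*|\int_0^T\langle\partial_tU_0,U_0\rangle\dd t .
\end{multline*}
Thus \eqref{hyp} holds. Lemma \ref{lemmon} yields \eqref{twoscale}, integrated in
time, with $\partial_tU_0$ in place of $\lambda U_0$. Taking $\Phi_0=0$ and then
$\Phi_1=0$, as at the end of Section \ref{s3}, we obtain the cell problem for
$U_1$ and the weak form of \eqref{hompar}. The initial condition was obtained from
\eqref{ascoli}.\hfill$\square$

\end{document}
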